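\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bg}{\mathbf g}
\newcommand{\w}{\mathrm w}
\newcommand{\rH}{\mathrm H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[The Cheeger--M\"uller theorem for wedge metrics]{A short proof of the Cheeger--M\"uller theorem for manifolds with wedge singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

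\begin{abstract}
Albin, Rochon and Sher expressed the analytic torsion of an odd dimensional wedge manifold with odd dimensional singular stratum as a Reidemeister torsion, for unimodular flat bundles with a spectral gap on the links. We give a short proof of their theorem which uses no pseudodifferential calculus, parametrix or model heat kernel. It rests on a Hardy inequality, obtained from a chain contraction of the links, and on the smooth dependence of spectral traces on the metric in the uniform norm.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A flat vector bundle $F$ over a closed oriented manifold $M$ of odd dimension has two torsions. The Reidemeister torsion $\tau$ is computed from a triangulation. The analytic torsion of Ray and Singer \cite{RS} is computed from the Hodge Laplacians $\Delta_q$ of a Riemannian metric $g$ and a Euclidean metric $g_F$ on $F$. Let $\zeta_q(s)$ be the meromorphic continuation of $\sum_j e_j^{-s}$, where $e_j$ runs over the nonzero eigenvalues of $\Delta_q$. Given a basis $\mu^q$ of $\rH^q(M;F)$, let $[\mu^q|\omega^q]$ be the absolute value of the determinant of the matrix expressing $\mu^q$ in an orthonormal basis $\omega^q$ of harmonic forms. Put
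\begin{equation}\label{int.1}
\log \bar T(M,g,F,\mu^*)=\frac12\sum_q(-1)^q q\,\zeta_q'(0)-\sum_q(-1)^q\log[\mu^q|\omega^q].
\end{equation}
Cheeger \cite{Che79} and M\"uller \cite{Mul78} showed that the two torsions agree when the holonomy $\alpha$ of $F$ is orthogonal. M\"uller \cite{Mul93} later proved that, as soon as $\alpha$ is unimodular, meaning $|\det\alpha|=1$,
\begin{equation}\label{int.2}
\bar T(M,g,F,\mu^*)=\tau(M,\alpha,\mu^*)\quad\text{for all } g,\ g_F \text{ and }\mu^*.
\end{equation}

The search for a singular version of \eqref{int.2} goes back to Dar \cite{Dar}. For isolated conical singularities, see Ludwig \cite{Lud} and Hartmann and Spreafico \cite{HS}. For wedge singularities, Mazzeo and Vertman \cite{MV} proved that the torsion is invariant under deformations of even metrics when the singular stratum is odd dimensional, assuming that the indicial roots are constant. Hartmann and Vertman \cite{HV} deduced a Cheeger--M\"uller theorem for wedges along a submanifold of a smooth manifold, where the links are spheres. For arbitrary links on which $F$ is acyclic, such a theorem was obtained by Albin, Rochon and Sher \cite{ARS}. Their result is the subject of this paper.

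To state it, let $\bar N$ be a compact oriented manifold of dimension $m$ with interior $N$. Suppose that $H=\pa\bar N$ is the total space of a fiber bundle $\phi:H\to Y$, with closed base of dimension $h$ and fibers $Z_y$. Fix a boundary defining function $r$ and a compatible collar $[0,r_0)_r\times H$, along which $F$ is trivialized by parallel transport. A \textbf{product chart} is a trivialization $\phi^{-1}(U)=U_y\times Z_z$ over a coordinate ball $U\subset Y$. In such a chart we identify $F$, as a flat bundle, with the pull-back of $F|_Z$.

The wedge metrics we consider have the form
\begin{equation}\label{int.3}
g_\w=dr^2+r^2\kappa+\phi^*g_Y+k
\end{equation}
in the collar. Here $g_Y$ is a metric on $Y$, and $\kappa$ is a symmetric $2$-tensor on $H$ restricting to a metric $\kappa_y$ on each $Z_y$. The coefficients of $k$ in the coframe $(dr,\,r\,dz,\,dy)$ are smooth up to $r=0$ and vanish there. Write $dz+\Gamma(y,z)\,dy$ for the vertical forms of the connection on $\phi$ determined by $\kappa$. Following \cite{ARS}, $g_\w$ is \textbf{even to order $\ell$} if, modulo $O(r^\ell)$, the tensor $k$ is the sum of a quadratic form in $dy$ and a quadratic form in $dr$ and $r(dz+\Gamma\,dy)$, whose coefficients have even Taylor series in $r$. For $\ell=h+1$ this implies the following condition in the coframe $(dr,\,r\,dz,\,dy)$:
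\begin{equation}\label{int.4}
\parbox{0.8\textwidth}{modulo $O(r^{h+1})$, the coefficients of $k$ with exactly one $dy$ are odd in $r$, and all the others are even in $r$.}
\end{equation}
The metric $g_F$ is \textbf{even} if it is smooth on $\bar N$ and has an even Taylor series in $r$. Let $\Delta_{Z_y}$ be the Hodge Laplacian of $(Z_y,\kappa_y,F,g_F)$ in all degrees. The spectral hypothesis of \cite{ARS} is
\begin{equation}\label{int.5}
\spec(\Delta_{Z_y})\cap[0,4]=\emptyset\quad\text{for all }y\in Y.
\end{equation}
It includes the acyclicity condition $\rH^*(Z_y;F)=0$, so that $\rH^*(H;F)=0$ by the Leray--Serre spectral sequence. On $N$ we use the Friedrichs extension of the Hodge Laplacian.

\begin{Theorem}[Albin--Rochon--Sher \cite{ARS}]\label{main}
Suppose that $m$ and $h$ are odd, that the holonomy $\alpha$ of $F\to\bar N$ is unimodular, that $g_\w$ is even to order $h+1$, that $g_F$ is even, and that \eqref{int.5} holds. Then, for any bases $\mu^q$ of $\rH^q(\bar N,\pa\bar N;F)$,
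\[
\bar T(N,g_\w,F,\mu^*)=\tau(\bar N,\pa\bar N,\alpha,\mu^*)\,\tau(\pa\bar N,\alpha)^{1/2}.
\]
\end{Theorem}

\begin{Remark}
We also prove that the left side is defined by \eqref{int.1}. That is, the spectrum is discrete, the zeta functions continue meromorphically and are regular at $0$, and the harmonic forms represent $\rH^q(N;F)\cong\rH^q(\bar N,\pa\bar N;F)$. The evenness of $g_\w$ is used only through \eqref{int.4}.
\end{Remark}

\begin{Remark}
No result about analysis on singular spaces is quoted in the proof. We use \eqref{int.2}, the multiplicativity of Reidemeister torsion, finite propagation speed, and standard elliptic theory on smooth manifolds.
\end{Remark}

The outline of the argument is that of \cite{ARS}, which belongs to the tradition of analytic surgery \cite{McD,MM,Has,She}. One smooths the double of $N$ at scale $\eps$ and shows that the finite part of the torsion as $\eps\to0$ is the torsion of the wedge metric. A parity argument, which originates in \cite{MV}, excludes a contribution from the neck. In \cite{ARS} this is carried out by constructing the resolvent and the heat kernel uniformly in $\eps$, each in its own calculus on a manifold with corners. As far as we know, that has been the only proof. We replace the two constructions by two observations.

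The first is that the Green operator of a single link contracts the de Rham complex near that link. One integration by parts then gives a Hardy inequality, uniform in $\eps$, and \eqref{int.5} is the condition that lets us absorb the error term. A uniform Weyl bound and the convergence of eigenvalues and harmonic forms follow by min--max. Under a similar gap condition, the domain of the wedge Laplacian was determined by other means in \cite{HLV18}.

The second is that a localized spectral trace is a smooth function of the metric in the \emph{uniform} norm, with bounds that involve only the eigenvalues of one reference metric. Such bounds are unaffected by the blow-up of curvature in the neck. After rescaling the neck to unit size, the required asymptotic expansion is therefore a Taylor expansion in the scale, and its parity comes from a reflection.

That Hodge theory is stable under bounded changes of metric is an idea of Dodziuk \cite{Dod} and Teleman \cite{Tel}, and holomorphic dependence of the functional calculus on such changes appears in \cite{AKM}. Scaling arguments for traces near cones and edges are found in \cite{Che83,BS91,HLV21}. Our computation of the determinant is an elementary instance of the singular asymptotics of \cite{BS85}.

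The smoothing is defined in \S\ref{ws}, and its spectrum is studied in \S\ref{sp}. In \S\ref{lt} we prove two lemmas about traces on closed manifolds. These are applied to the neck in \S\ref{tr}, where the asymptotics of the determinant are obtained. Theorem~\ref{main} is deduced in \S\ref{cm}.

\numberwithin{equation}{section}

\section{Wedge surgery}\label{ws}

The hypotheses of Theorem~\ref{main} are in force from now on. Let $M=\bar N\cup_H\bar N$ be the double, in which the two collars form $(-r_0,r_0)_x\times H$ with $|x|=r$. We pull back $F$, $g_F$, $r$ and $k$ by the folding map $M\to\bar N$. Since $g_F$ is even, it is smooth on $M$. Let $g_0$ be the metric on $M\setminus H$ given by $g_\w$ on each copy of $N$. Because $\rH^*(H;F)=0$, the sequence of the pair and the Mayer--Vietoris sequence show that the natural maps
\begin{equation}\label{ws.1}
\rH^q(M,H;F)\longrightarrow\rH^q(M;F)\longrightarrow\rH^q(M\setminus H;F)
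\end{equation}
are isomorphisms. We identify these spaces and denote their dimension by $n_q$.

Fix finitely many product charts, over balls $U_i$, and a partition of unity $\beta_i\in C_c^\infty(U_i)$ on $Y$. Let $\delta\in(0,1)$ be so small that $8\delta<r_0$ and that the closed $8\delta$-neighborhood of $\supp\beta_i$, in the coordinates $y$, lies in $U_i$. Choose smooth even functions $\rho_1>0$ and $0\le\psi\le1$ on $\bbR$ such that $\rho_1$ is convex, $\psi$ vanishes near $0$, and $\rho_1(x)=|x|$, $\psi(x)=1$ for $|x|\ge\delta$. For $0<\eps\le1$, set
\begin{equation}\label{ws.2}
\rho_\eps(x)=\eps\rho_1(x/\eps),\qquad g_\eps=dx^2+\rho_\eps^2\,\kappa+\phi^*g_Y+\psi(x/\eps)\,k.
\end{equation}
On $\{r\ge\delta\eps\}$ these agree with $\rho_0:=r$ and $g_0$, by which we extend them to all of $M$. Note that $|x|\le\rho_\eps\le\max(|x|,\delta\eps)$ and $|\rho_\eps'|\le1$.

In a product chart, for $y$ and $y_0$ in a compact subset of $U$, we have the comparison of quadratic forms
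\begin{equation}\label{ws.3}
g_\eps=\bigl(1+O(\rho_\eps+|y-y_0|)\bigr)\bigl(dx^2+\rho_\eps^2\,\kappa_{y_0}+g_Y(y_0)\bigr),
\end{equation}
uniformly in $\eps\in[0,1]$. Taking $\delta$ small, $g_\eps$ is thus a smooth Riemannian metric on $M$ for $\eps>0$. Its matrix in the coframe $(dx,\,\rho_\eps dz,\,dy)$ is bounded and positive definite, and all derivatives of this matrix with respect to $\rho_\eps\pa_x,\pa_y,\pa_z$ are bounded, uniformly in $\eps\in[0,1]$.

Let $\Delta_{q,\eps}$ be the Hodge Laplacian of $(g_\eps,g_F)$ on $q$-forms, with quadratic form
\[
Q_\eps(\omega)=\|d\omega\|^2+\|d^*\omega\|^2.
\]
For $\eps=0$ the form domain is the closure of the smooth forms with compact support in $M\setminus H$. Thus $\Delta_{q,0}$ is the sum of two copies of the Friedrichs Laplacian of $N$.

\section{Uniform spectral estimates under a wedge surgery}\label{sp}

In this section norms and adjoints are those of $(g_\eps,g_F)$, and constants do not depend on $\eps\in[0,1]$. We write $\rho$ for $\rho_\eps$.

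\subsection{A Hardy inequality}

Fix $y_0\in Y$ and a product chart around it. Let $\nu^2>4$ be the least eigenvalue of $\Delta_{Z_{y_0}}$. The operator $K=d_Z^*\Delta_{Z_{y_0}}^{-1}$ has norm at most $1/\nu$ and satisfies $d_ZK+Kd_Z=1$. Let this one operator act on every fiber $\{(x,y)\}\times Z$ of the chart, anticommuting with $dx\wedge$ and $dy\wedge$. It then commutes with functions of $(x,y)$ and anticommutes with the exterior derivative in $(x,y)$. Hence
\begin{equation}\label{sp.1}
dK+Kd=1.
\end{equation}
Since $K$ lowers the degree along $Z$ by one, we have $\|K\omega\|\le\nu^{-1}\|\rho\,\omega\|$ for the model metric in \eqref{ws.3} and the bundle metric $g_F|_{Z_{y_0}}$. Choose $c_1>1$ with $2c_1^2<\nu$. By \eqref{ws.3}, there is a neighborhood $\mathcal U=\{|x|,|y-y_0|<\delta'\}\times Z$ such that, for small $\eps\ge0$ and $\omega$ supported in $\mathcal U$,
\begin{equation}\label{sp.2}
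\|K\omega\|\le c_1\nu^{-1}\|\rho\,\omega\|,\qquad |d\rho|\le c_1\ \text{ on }\mathcal U.
\end{equation}

\begin{proposition}\label{hardy}
For all $\omega$ in the domain of $Q_\eps$, we have $\|\rho^{-1}\omega\|^2\le C\bigl(Q_\eps(\omega)+\|\omega\|^2\bigr)$.
\end{proposition}

\begin{proof}
We may assume that $\eps$ is small, since otherwise $\rho$ is bounded below. We may also assume that $\omega$ is smooth, and supported away from $H$ if $\eps=0$. If $\omega$ is supported in $\mathcal U$, then \eqref{sp.1} gives
\[
\|\rho^{-1}\omega\|^2=\langle Kd\omega,\rho^{-2}\omega\rangle+\langle K\omega,\rho^{-2}d^*\omega\rangle+2\langle K\omega,\rho^{-3}\iota_{\nabla\rho}\,\omega\rangle.
\]
Applying \eqref{sp.2} to $\rho^{-1}d\omega$ and to $\rho^{-2}\omega$, and dividing by $\|\rho^{-1}\omega\|$, we find
\[
\|\rho^{-1}\omega\|\le\frac{c_1}{\nu}\bigl(\|d\omega\|+\|d^*\omega\|\bigr)+\frac{2c_1^2}{\nu}\|\rho^{-1}\omega\|.
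\]
The last term is absorbed on the left. Finitely many sets $\mathcal U$ cover $H$, and $\rho$ is bounded below away from $H$. The general case follows by a partition of unity which near $H$ depends only on $(x,y)$, and so has uniformly bounded differentials.
\end{proof}

\subsection{Eigenvalues and harmonic forms}

\begin{proposition}\label{weyl}
The spectrum of $\Delta_{q,\eps}$ is discrete, and for $\Lambda\ge1$ there are at most $C\Lambda^m$ eigenvalues in $[0,\Lambda^2]$.
\end{proposition}

\begin{proof}
Let $\omega_1,\dots,\omega_n$ be orthonormal elements of the spectral subspace of $[0,\Lambda^2]$. By Proposition~\ref{hardy}, $\|\rho^{-1}\omega_i\|\le C\Lambda$. So for a small constant $c_0>0$, the integral of $|\omega_i|^2$ over $\Omega=\{\rho\ge c_0/\Lambda\}$ is at least $1/2$.

Around a point $p\in\Omega$ of the collar, use the coordinates
\[
\Lambda(x-x(p)),\qquad\Lambda(y-y(p)),\qquad\Lambda\rho(p)(z-z(p)).
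\]
Away from the collar, dilate fixed coordinates by $\Lambda$. On a ball of small fixed radius, $\Lambda^2g_\eps$ and $g_F$ are then uniformly positive and uniformly bounded in $C^\infty$, by the bounds following \eqref{ws.3}. For $\omega$ in the span of the $\omega_i$, interior elliptic estimates give
\[
|\omega(p)|^2\le C\Lambda^m\sum_{j=0}^m\|(\Lambda^{-2}\Delta_{q,\eps})^j\omega\|^2\le C\Lambda^m\|\omega\|^2.
\]
Evaluation at $p$ has bounded rank, so $\sum_i|\omega_i(p)|^2\le C\Lambda^m$. Integrating over $\Omega$ gives $n/2\le C\Lambda^m$.
\end{proof}

Let $e_1(\eps)\le e_2(\eps)\le\cdots$ be the eigenvalues of $\Delta_{q,\eps}$, including zero, and let $\omega^q_\eps$ be an orthonormal basis of its kernel. Elements of $\ker\Delta_{q,0}$ are smooth on $M\setminus H$ and satisfy $Q_0(\omega)=0$, so they are closed and coclosed.

\begin{proposition}\label{conv}
The de Rham map $\ker\Delta_{q,0}\to\rH^q(M\setminus H;F)$ is an isomorphism. For every $j$ and every basis $\mu^q$ of the space \eqref{ws.1},
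\[
\lim_{\eps\to0}e_j(\eps)=e_j(0),\qquad\lim_{\eps\to0}[\mu^q|\omega^q_\eps]=[\mu^q|\omega^q_0].
\]
The nonzero eigenvalues of $\Delta_{q,\eps}$ have a positive lower bound independent of $\eps\in[0,1]$.
\end{proposition}

\begin{proof}
We first show that the de Rham map is injective. Choose finitely many neighborhoods $\mathcal U_i$ as above, with contractions $K_i$. Choose functions $\chi_i(x,y)$ compactly supported in them, such that the interiors of the sets $\{\chi_i=1\}$ cover $H$. By \eqref{sp.1},
\[
S_i:=1-d\,\chi_iK_i-\chi_iK_i\,d=(1-\chi_i)-d\chi_i\wedge K_i.
\]
The first expression shows that $S_i$ commutes with $d$. The second shows that it is bounded on $L^2$, that it acts fiber by fiber, and that its image vanishes on the interior of $\{\chi_i=1\}$. Hence the product $S$ of the $S_i$ sends smooth forms on $M\setminus H$ to compactly supported ones.

If $\omega$ is closed, smooth and in $L^2$, then $\omega-S_i\omega=d(\chi_iK_i\omega)$. Iterating, $\omega-S\omega=d\gamma$ with $\gamma$ smooth and in $L^2$. Now let $\omega\in\ker\Delta_{q,0}$ be exact, say $\omega=d\omega'$. Then $\omega=d\gamma'$, where $\gamma'=\gamma+S\omega'\in L^2$. Approximating $\omega$ in the form norm by compactly supported forms $\omega_n$, we get
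\[
\|\omega\|^2=\lim\langle d\gamma',\omega_n\rangle=\lim\langle\gamma',d^*\omega_n\rangle=0.
\]

Next consider the eigenvalues. A form with compact support in $M\setminus H$ has the same norm and energy for all small $\eps$, so $\limsup e_j(\eps)\le e_j(0)$ by min--max. For the opposite inequality, take a logarithmic cutoff $0\le\ell_\eps(x)\le1$ which vanishes for $|x|\le\eps$, equals $1$ for $|x|\ge\sqrt\eps$, and satisfies $|d\ell_\eps|\le C/(|x|\,|\log\eps|)$. On its support $g_\eps=g_0$ and $\rho=r$. If $\|\omega\|=1$ and $Q_\eps(\omega)$ is bounded, Proposition~\ref{hardy} gives
\begin{equation}\label{sp.3}
\|\omega-\ell_\eps\omega\|=O(\sqrt\eps),\qquad Q_0(\ell_\eps\omega)^{1/2}\le Q_\eps(\omega)^{1/2}+O(1/|\log\eps|).
\end{equation}
Applied to the span of the first $j$ eigenforms of $\Delta_{q,\eps}$, this yields $e_j(0)\le e_j(\eps)+o(1)$.

Finally, apply \eqref{sp.3} to the $n_q$ elements of $\omega^q_\eps$. The cut-off forms are asymptotically orthonormal and their $Q_0$-energy tends to zero. Since $\Delta_{q,0}$ has discrete spectrum, every sequence $\eps\to0$ has a subsequence along which they converge in $L^2$ to an orthonormal family in $\ker\Delta_{q,0}$. By injectivity and a count of dimensions, this family is a basis and the de Rham map is an isomorphism.

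Along the subsequence, $\omega^q_\eps$ converges to this basis in $L^2_{\mathrm{loc}}(M\setminus H)$. The cohomology classes converge too, since by Poincar\'e duality they are determined by integration against compactly supported closed forms with values in $F^*$. As $[\mu^q|\omega^q_0]$ is the same for all orthonormal bases, the second limit follows. The lower bound holds because $e_{n_q+1}(\eps)$ is now known to be positive and continuous on $[0,1]$.
\end{proof}

\section{Local traces}\label{lt}

In place of the heat operator we use $f(t\sqrt{\Delta_q})$, where $f$ is an even Schwartz function with $f(0)=1$ and $\supp\widehat f\subset(-c,c)$. The number $c>0$ will be chosen in \S\ref{tr}. We have
\[
f(t\sqrt{\Delta_q})=\frac1{2\pi}\int\widehat f(s)\cos(st\sqrt{\Delta_q})\,ds,
\]
and on a closed manifold the wave equation for the Hodge Laplacian propagates at speed one \cite{Chr,CGT}. Thus, for a pair of metrics $\bg=(g,g_F)$ and a function $a$, the \textbf{local trace}
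\[
L_t(a,\bg)=\Tr\bigl(a\,f(t\sqrt{\Delta_q})\bigr)
\]
depends only on the flat bundle and the metrics over the $ct$-neighborhood of $\supp a$. It may be computed in any closed manifold containing that neighborhood, and we use the same notation when $\bg$ is given only on an open set containing its closure. For a diffeomorphism $\Phi$, which need not preserve orientation, and for $\lambda>0$,
\begin{equation}\label{lt.1}
L_t\bigl(a,(g,g_F)\bigr)=L_{t/\lambda}\bigl(\Phi^*a,(\lambda^{-2}\Phi^*g,\Phi^*g_F)\bigr).
\end{equation}

Let $X$ be a closed $m$-manifold with a flat bundle $F$. Suppose that the pair $\bg_\xi$ and the function $a_\xi$ on $X$ depend smoothly on a parameter $\xi$ in a compact box of a Euclidean space. Fix a reference pair $\bg$, with Hodge Laplacian $\Delta$ acting in all degrees, and put
\[
\Sigma(\bg)=\dim\ker\Delta+\Tr\Delta^{-m}.
\]
Negative powers of a Laplacian are defined to be zero on its kernel. The next lemma is useful because its bounds involve no derivatives of the metrics along $X$.

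\begin{lemma}\label{smooth}
The function $\xi\mapsto L_1(a_\xi,\bg_\xi)$ is smooth. Suppose that $\Sigma(\bg)\le C$, that $C^{-1}\bg\le\bg_\xi\le C\bg$, and that the $\xi$-derivatives of $\bg_\xi$ and $a_\xi$ of order at most $j$ are bounded pointwise by $C$ with respect to $\bg$. Then the derivatives of $L_1(a_\xi,\bg_\xi)$ of order at most $j$ are bounded in terms of $C$, $j$, $f$, $m$ and the rank of $F$.
\end{lemma}

\begin{proof}
We work in the Hilbert space of complexified $L^2$ forms for $\bg$. Call a family \emph{controlled} in a given norm if it is smooth in that norm, with bounds of the stated kind. The inner product of $\bg_\xi$ is $\langle J_\xi\,\cdot,\cdot\rangle$, where $J_\xi$ is a positive bundle endomorphism preserving degrees. The families $J_\xi^{\pm1}$ and $J_\xi^{\pm1/2}$ are controlled in operator norm.

If $P$ is the orthogonal projection onto a closed subspace, then the $\bg_\xi$-orthogonal projection onto the same subspace is
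\[
(PJ_\xi P+1-P)^{-1}PJ_\xi,
\]
which is controlled in operator norm. The closures of the spaces of closed forms and of exact forms do not depend on $\xi$. Let $P^{\mathrm{cl}}_\xi$ and $P^{\mathrm{ex}}_\xi$ be the $\bg_\xi$-orthogonal projections onto them. Let $\Pi_\xi=P^{\mathrm{cl}}_\xi-P^{\mathrm{ex}}_\xi$ be the harmonic projection, and let $G_\xi=d_\xi^*\Delta_\xi^{-1}$. Write $\Pi$ and $G$ for the corresponding operators of $\bg$. Then
\begin{equation}\label{lt.2}
\Pi_\xi=\Pi_\xi\,\Pi\,\Pi_\xi,\qquad G_\xi=(1-P^{\mathrm{cl}}_\xi)\,G\,P^{\mathrm{ex}}_\xi.
\end{equation}
The first identity holds because $\Pi$ and $\Pi_\xi$ preserve the cohomology class of a closed form. The second holds because both sides send $\omega$ to the unique primitive of $P^{\mathrm{ex}}_\xi\omega$ that is $\bg_\xi$-orthogonal to the closed forms.

Let $\|\cdot\|_p$ denote the Schatten norms. Since $\|\Pi\|_1+\|G\|_{2m}^{2m}\le\Sigma(\bg)$, it follows from \eqref{lt.2} that $\Pi_\xi$ is controlled in $\|\cdot\|_1$ and $G_\xi$ in $\|\cdot\|_{2m}$. With $G_\xi^\dagger=J_\xi^{-1}G_\xi^*J_\xi$, we have $\Delta_\xi^{-1}=G_\xi G_\xi^\dagger+G_\xi^\dagger G_\xi$. By H\"older's inequality, the self-adjoint operator
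\[
R_\xi=J_\xi^{1/2}\Delta_\xi^{-1}J_\xi^{-1/2}
\]
is controlled in $\|\cdot\|_m$, and so $R_\xi^m$ is controlled in $\|\cdot\|_1$.

Since $f$ is Schwartz, there is $f_1\in C_c^\infty(\bbR)$ with $f(v^{-1/2})=v^mf_1(v)$ for $0<v\le\sup_\xi\|R_\xi\|$. Then
\[
f(\sqrt{\Delta_\xi})=\Pi_\xi+J_\xi^{-1/2}R_\xi^m\,f_1(R_\xi)\,J_\xi^{1/2},\qquad f_1(R_\xi)=\frac1{2\pi}\int\widehat f_1(s)\,e^{isR_\xi}\,ds.
\]
By Duhamel's formula, the $\xi$-derivatives of $e^{isR_\xi}$ of order at most $j$ are $O((1+|s|)^j)$ in operator norm. Hence $f_1(R_\xi)$ is controlled in operator norm, and $f(\sqrt{\Delta_\xi})$ is controlled in trace norm. Restrict to degree $q$, multiply by $a_\xi$ and take the trace.
\end{proof}

The second lemma is the classical small-time expansion, with parameters. Its proof is a model for that of Proposition~\ref{neck}.

\begin{lemma}\label{interior}
The function $\sigma^mL_\sigma(a_\xi,\bg_\xi)$ extends smoothly in $(\xi,\sigma)$ to $\sigma\ge0$, and its Taylor series at $\sigma=0$ is even in $\sigma$.
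\end{lemma}

\begin{proof}
For $\sigma>0$, apply Lemma~\ref{smooth} to $\sigma^{-2}g_\xi$. For small $\sigma$, we may assume that $a_\xi$ is supported in a ball with coordinates $w$, over which $F$ has a flat trivialization. Take an even $b\in C_c^\infty(\bbR^m)$ with integral $1$, and insert $1=\sigma^{-m}\int b((w-w_0)/\sigma)\,dw_0$ in the trace. Substituting $w=w_0+\sigma u$ and using \eqref{lt.1} gives
\[
\sigma^mL_\sigma(a_\xi,\bg_\xi)=\int L_1\bigl(b(u)\,a_\xi(w_0+\sigma u),\ \bg_\xi(w_0+\sigma u)\bigr)\,dw_0.
\]
Here $\bg_\xi(w_0+\sigma u)$ is the pair on $u$-space whose coefficients are those of $\bg_\xi$ at $w_0+\sigma u$. On a large fixed ball it is defined and smooth for small $\sigma$ of either sign. Patching it into a flat torus with a cutoff, we see from Lemma~\ref{smooth} that the integrand is smooth in $(\xi,w_0,\sigma)$. The reflection $u\mapsto-u$ shows that it is even in $\sigma$.
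\end{proof}

\section{Wedge surgery and the asymptotics of the trace}\label{tr}

We return to the metrics $g_\eps$ on $M$ and fix a degree $q$. Choose $c$ so small that $|dx|,|dy|\le\delta/c$ for every $g_\eps$, wherever $|x|\le8\delta$ and $y$ is within $8\delta$ of $\supp\beta_i$. There, a path of length $ct$ changes $x$ and $y$ by at most $\delta t$. Put
\[
\theta(t,\eps)=\Tr f(t\sqrt{\Delta_{q,\eps}}),\qquad t>0,\quad0\le\eps\le1.
\]
Propositions~\ref{weyl} and \ref{conv} and dominated convergence give
\begin{equation}\label{tr.1}
\lim_{\eps\to0}\theta(t,\eps)=\theta(t,0),\qquad|\theta(t,\eps)-n_q|\le C_jt^{-j}\quad\text{for }t\ge1\text{ and all }j,
\end{equation}
with $C_j$ independent of $\eps$.

\subsection{Rescaling the neck}

Take $\chi\in C_c^\infty((-4\delta,4\delta))$ equal to $1$ on $[-3\delta,3\delta]$. For $\lambda,\sigma,\eta\in(0,1]$, define the trace over the neck at scale $\lambda$ by
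\[
E(\lambda,\sigma,\eta)=\lambda^h\sigma^m\,\Tr\Bigl(\chi(x/\lambda)\,f\bigl(\lambda\sigma\sqrt{\Delta_{q,\lambda\eta}}\bigr)\Bigr).
\]
If $0<t,\eps,\eps'\le\lambda\le1$, then $g_\eps=g_{\eps'}$ on the $ct$-neighborhood of the support of $1-\chi(x/\lambda)$. By locality,
\begin{equation}\label{tr.2}
\theta(t,\eps)-\theta(t,\eps')=\lambda^{-h}\Bigl(\frac t\lambda\Bigr)^{-m}\Bigl[E\Bigl(\lambda,\frac t\lambda,\frac\eps\lambda\Bigr)-E\Bigl(\lambda,\frac t\lambda,\frac{\eps'}\lambda\Bigr)\Bigr].
\end{equation}

\begin{proposition}\label{neck}
The function $E$ extends smoothly to $[0,1]\times[0,1]\times(0,1]$. Moreover:
\begin{enumerate}
\item[(i)] $\pa_\sigma^mE=0$ at $\sigma=0$;
\item[(ii)] for each $j$, $\pa_\lambda^jE(\lambda,1,\eta)$ is bounded on $[0,1]\times(0,1]$;
\item[(iii)] $\pa_\lambda^hE=0$ at $\lambda=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Rescaling.} Take an even $b\in C_c^\infty(\bbR^h)$ with integral $1$, supported in $\{|u|<\delta\}$. Insert
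\[
1=\sum_i\lambda^{-h}\int\beta_i(y)\,b\bigl((y-y_0)/\lambda\bigr)\,dy_0
\]
in the trace defining $E$, where $y_0$ ranges over the closed $\delta$-neighborhood of $\supp\beta_i$. For given $i$ and $y_0$, set
\[
W=\{|x|<7\delta,\ |u|<7\delta\}\times Z,\qquad\Phi_\lambda:W\to M,\quad\Phi_\lambda(x,u,z)=(\lambda x,\,y_0+\lambda u,\,z).
\]
On $W$ consider the function $a^\lambda=\chi(x)\,b(u)\,\beta_i(y_0+\lambda u)$ and the pair
\[
\bg^{\lambda,\eta}=(g^{\lambda,\eta},g_F^\lambda)=\bigl(\lambda^{-2}\Phi_\lambda^*g_{\lambda\eta},\ \Phi_\lambda^*g_F\bigr).
\]
By \eqref{lt.1},
\begin{equation}\label{tr.3}
E(\lambda,\sigma,\eta)=\sum_i\int\sigma^mL_\sigma(a^\lambda,\bg^{\lambda,\eta})\,dy_0.
\end{equation}
Let $k_{jl}(r,y,z)$ be the coefficients of $k$ in the coframe $(dr,\,r\,dz,\,dy)$, and let $\vartheta=(d|x|,\,|x|\,dz,\,du)$. Since $\rho_{\lambda\eta}(\lambda x)=\lambda\rho_\eta(x)$, formula \eqref{ws.2} becomes
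\begin{equation}\label{tr.4}
g^{\lambda,\eta}=dx^2+\rho_\eta^2\,\Phi_\lambda^*\kappa+g_Y(y_0+\lambda u)+\psi(x/\eta)\sum_{j,l}k_{jl}\bigl(\lambda|x|,\,y_0+\lambda u,\,z\bigr)\,\vartheta^j\vartheta^l,
\end{equation}
where $g_Y(y_0+\lambda u)$ is regarded as a quadratic form in $du$. This is smooth in all variables for $\lambda\in[0,1]$ and $\eta>0$. In the coframe $(dx,\,\rho_\eta dz,\,du)$, its matrix is that of $g_{\lambda\eta}$ at $\Phi_\lambda(x,u,z)$, so it is uniformly positive. Since $|x|\le\rho_\eta\le7\delta$, all $\lambda$-derivatives of this matrix are bounded \emph{uniformly in} $\eta\in(0,1]$. The same is true of $g_F^\lambda$ and $a^\lambda$.

\smallskip
\textbf{Step 2: Smoothness and uniform bounds.} Identify $W$ with $\Phi_1(W)\subset M$, and put $\bg_\eta=(g_\eta,g_F)$. Choose $\widetilde\chi\in C_c^\infty(W;[0,1])$ equal to $1$ where $|x|,|u|\le6\delta$. By the choice of $c$, the $c$-neighborhood of $\supp a^\lambda$ lies in $\{|x|\le5\delta,\ |u|\le2\delta\}$. The local trace in \eqref{tr.3} can therefore be computed on $M$ with the pair
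\[
\widetilde\chi\,\bg^{\lambda,\eta}+(1-\widetilde\chi)\,\bg_\eta,
\]
which depends smoothly on $(y_0,\lambda,\eta)$. Lemma~\ref{interior} gives the smoothness of $E$, and also (i) because $m$ is odd.

By Propositions~\ref{weyl} and \ref{conv}, $\Sigma(\bg_\eta)$ is bounded independently of $\eta$. So (ii) follows from Step 1 and Lemma~\ref{smooth}, with reference pair $\bg_\eta$ and parameter $\xi=\lambda$.

\smallskip
\textbf{Step 3: Parity.} Fix $i$, $y_0$, $\eta$ and $\sigma>0$. Extend the $k_{jl}$ smoothly to $r<0$, so that \eqref{tr.4} defines a metric for small $\lambda$ of either sign. Let $I(x,u,z)=(x,-u,z)$. Replacing $\lambda$ by $-\lambda$ and pulling back by $I$ leaves $a^\lambda$ and the first three terms of \eqref{tr.4} unchanged. It also preserves $g_F^\lambda$, since $g_F$ is even in $x$. In the last term of \eqref{tr.4} it changes the sign of the first argument of $k_{jl}$ and the sign of $du$. Hence, by \eqref{int.4},
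\[
I^*a^{-\lambda}=a^\lambda,\qquad I^*\bg^{-\lambda,\eta}=\bg^{\lambda,\eta}+\lambda^{h+1}\mathbf v^\lambda,
\]
with $\mathbf v^\lambda$ smooth in $\lambda$. By Lemma~\ref{smooth}, applied on $M$ as in Step 2, $L_\sigma(a^\lambda,\bg^{\lambda,\eta}+\xi\mathbf v^\lambda)$ is smooth in $(\lambda,\xi)$ near the origin. Using \eqref{lt.1}, we conclude that
\[
L_\sigma(a^{-\lambda},\bg^{-\lambda,\eta})=L_\sigma\bigl(a^\lambda,\bg^{\lambda,\eta}+\lambda^{h+1}\mathbf v^\lambda\bigr)=L_\sigma(a^\lambda,\bg^{\lambda,\eta})+O(\lambda^{h+1}).
\]
Since $h$ is odd, the Taylor coefficient of $\lambda^h$ vanishes. This proves (iii) for $\sigma>0$, and by continuity for $\sigma=0$.
\end{proof}

\subsection{Asymptotics of the determinant}

Let $\zeta_{q,\eps}$ be the zeta function of $\Delta_{q,\eps}$. By Proposition~\ref{weyl}, its defining series converges for $\Re s>m/2$. For $\eps>0$, it is classical that it continues meromorphically to $\bbC$ and is regular at $0$.

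\begin{theorem}\label{det}
The function $\zeta_{q,0}$ continues meromorphically to $\bbC$ and is regular at $0$. There is a polynomial $P_q$ without constant term such that
\[
\zeta_{q,\eps}'(0)=\zeta_{q,0}'(0)+P_q(1/\eps)+o(1)\quad\text{as }\eps\to0.
\]
\end{theorem}

\begin{proof}
We begin by expressing $\theta(t,\eps)-\theta(t,0)$ in terms of $E$. By \eqref{tr.2} with $\lambda=t$ and by \eqref{tr.1}, $E(t,1,\eta)$ has a limit as $\eta\to0$ for each $t\in(0,1]$. By Proposition~\ref{neck}(ii) and the Arzel\`a--Ascoli theorem, the convergence takes place in $C^\infty([0,1]_t)$. Put
\[
A(t,\eta)=E(t,1,\eta)-\lim_{\eta'\to0}E(t,1,\eta'),\qquad B(\lambda,\sigma)=\pa_\eta E(\lambda,\sigma,1).
\]
Then $A(\cdot,\eta)$ is bounded in $C^\infty([0,1])$, tends to zero in that space as $\eta\to0$, and has no $t^h$ term in its Taylor series. The function $B$ is smooth on $[0,1]^2$, with $\pa_\lambda^hB=0$ at $\lambda=0$ and $\pa_\sigma^mB=0$ at $\sigma=0$. From \eqref{tr.2},
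\begin{equation}\label{tr.5}
\theta(t,\eps)-\theta(t,0)=t^{-h}A(t,\eps/t)\qquad\text{for }\eps\le t\le1.
\end{equation}
Differentiating \eqref{tr.2} at $\eps=\lambda$ gives $\lambda\,(\pa_\eps\theta)(t,\lambda)=\lambda^{-h}(t/\lambda)^{-m}B(\lambda,t/\lambda)$ for $t<\lambda$. Integrating from $\lambda=t$ and using \eqref{tr.5}, we get
\begin{equation}\label{tr.6}
\theta(t,\eps)-\theta(t,0)=t^{-h}A(t,1)+\int_t^\eps\lambda^{-h}\Bigl(\frac t\lambda\Bigr)^{-m}B\Bigl(\lambda,\frac t\lambda\Bigr)\frac{d\lambda}\lambda\qquad\text{for }t\le\eps.
\end{equation}

The Mellin transform $\mathcal M(s)=\int_0^\infty t^sf(t)\frac{dt}t$ is meromorphic on $\bbC$, and $\mathcal M(s)=1/s+O(1)$ near $0$. For $\Re s>m$,
\begin{equation}\label{tr.7}
\mathcal M(s)\bigl(\zeta_{q,\eps}(s/2)-\zeta_{q,0}(s/2)\bigr)=\int_0^\infty t^s\bigl(\theta(t,\eps)-\theta(t,0)\bigr)\frac{dt}t=I_1(s)+I_2(s)+I_3(s),
\end{equation}
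where $I_1,I_2,I_3$ are the integrals over $(0,\eps)$, $(\eps,1)$ and $(1,\infty)$. We show that each is meromorphic on $\bbC$ and regular at $s=0$, and that its value there is a polynomial in $1/\eps$ without constant term, up to $o(1)$.

By \eqref{tr.6} and the substitution $t=\lambda\sigma$,
\[
I_1(s)=\int_0^\eps\lambda^{s-h}D(\lambda,s)\frac{d\lambda}\lambda,\qquad D(\lambda,s)=A(\lambda,1)+\int_0^1\sigma^{s-m}B(\lambda,\sigma)\frac{d\sigma}\sigma.
\]
Taylor expansion in $\sigma$ continues $D$ meromorphically in $s$, with values in $C^\infty([0,1]_\lambda)$. There is no pole at $s=0$, because $B$ has no $\sigma^m$ term. The Taylor coefficients $D_j(s)$ of $D$ at $\lambda=0$ satisfy $D_h(s)\equiv0$. Taylor expansion in $\lambda$ therefore continues $I_1$ meromorphically, again with no pole at $s=0$, and
\[
I_1(0)=\sum_{j<h}\frac{D_j(0)}{j-h}\,\eps^{j-h}+O(\eps).
\]

The function $I_2$ is entire. Write
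\[
A(t,\eta)=\sum_{j<h}A_j(\eta)\,t^j+t^{h+1}\widetilde A(t,\eta),
\]
where $A_j$ and $\widetilde A$ are bounded and tend to zero as $\eta\to0$. By \eqref{tr.5} and the substitution $\eta=\eps/t$,
\[
I_2(0)=\sum_{j<h}\eps^{j-h}\int_\eps^1\eta^{h-j}A_j(\eta)\frac{d\eta}\eta+\int_\eps^1\widetilde A(t,\eps/t)\,dt.
\]
The last integral tends to zero by dominated convergence. Extending the others down to $\eta=0$ changes the sum by $o(1)$, since $A_j(\eta)\to0$. So $I_2(0)$ has the required form.

Finally, $I_3$ is entire and $I_3(0)\to0$, by \eqref{tr.1} and dominated convergence.

Dividing \eqref{tr.7} by $\mathcal M(s)$ gives the continuation of $\zeta_{q,0}$ and its regularity at $0$. It also gives $\zeta'_{q,\eps}(0)-\zeta'_{q,0}(0)=2\bigl(I_1(0)+I_2(0)+I_3(0)\bigr)$, which completes the proof.
\end{proof}

\section{The Cheeger--M\"uller theorem for wedge metrics}\label{cm}

\begin{proof}[Proof of Theorem~\ref{main}]
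The operator $\Delta_{q,0}$ is the sum of two copies of the Friedrichs Laplacian of $N$. By Propositions~\ref{weyl} and \ref{conv} and Theorem~\ref{det}, the torsion $\bar T(N,g_\w,F,\mu^*)$ is therefore well defined.

Let $\widetilde\mu^q=\mu^q\sqcup\mu^q$ be the basis of $\rH^q(M,H;F)$ formed by one copy of $\mu^q$ on each half of $M$. Through \eqref{ws.1} it is also a basis of $\rH^q(M;F)$. Substituting Theorem~\ref{det} and Proposition~\ref{conv} in \eqref{int.1} gives
\[
\log\bar T(M,g_\eps,F,\widetilde\mu^*)=2\log\bar T(N,g_\w,F,\mu^*)+P(1/\eps)+o(1),
\]
where $P=\frac12\sum_q(-1)^qq\,P_q$ has no constant term. The manifold $M$ is closed, oriented and odd dimensional, and $F\to M$ is unimodular. By M\"uller's theorem \eqref{int.2}, the left side equals $\log\tau(M,\alpha,\widetilde\mu^*)$ for every $\eps>0$. Hence $P=0$ and
\begin{equation}\label{cm.1}
\bar T(N,g_\w,F,\mu^*)^2=\tau(M,\alpha,\widetilde\mu^*).
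\end{equation}

It remains to compute the right side. Take the double of a triangulation of $\bar N$, and consider
\[
0\longrightarrow C^*(M,H;F)\longrightarrow C^*(M;F)\longrightarrow C^*(H;F)\longrightarrow0,
\]
with bases given by the simplices and a parallel volume density on $F$. By Milnor's theorem \cite[Theorem~3.2]{Mil}, in a short exact sequence of compatibly based complexes, the torsion of the middle complex is the product of the torsions of the outer two and the torsion of the long exact cohomology sequence. Here the long exact sequence reduces to the first isomorphism in \eqref{ws.1}. That map preserves the chosen bases, so it contributes $1$. Since $C^*(M,H;F)$ is the sum of two copies of $C^*(\bar N,\pa\bar N;F)$,
\[
\tau(M,\alpha,\widetilde\mu^*)=\tau(\bar N,\pa\bar N,\alpha,\mu^*)^2\,\tau(\pa\bar N,\alpha).
\]
Combine this with \eqref{cm.1} and take positive square roots.
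\end{proof}

\end{document}
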